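\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ChSpin}{\mathrm{Ch}^{\mathrm{spin}}}
\newcommand{\ChCon}{\mathrm{Ch}^{\mathrm{con}}}
\newcommand{\KSpin}{K^{\mathrm{spin}}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
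\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Spin characters without cancellations]
{Spin characters without cancellations:\\
Stanley polynomials\\ and Kerov polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C25 (Primary); 20C30, 05E10 (Secondary)}
\keywords{spin characters of the symmetric groups, Stanley character formula,
Kerov polynomials, free cumulants}

\begin{abstract}
The spin Stanley formula of Matsumoto and \'Sniady is an \emph{alternating} sum.
We turn it into a \emph{cancellation-free} one. This proves the positivity
conjecture of De Stavola on spin Stanley polynomials, in a stronger form and for
an arbitrary number of cycles. We then study Matsumoto's conjecture that the
coefficients of spin Kerov polynomials are nonnegative integers. We prove that
they are integers. We prove nonnegativity for all linear and quadratic terms,
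for all but finitely many terms of any given genus, and for any given monomial
once the cycle is long enough. Nonnegativity in general remains open.
\end{abstract}

\maketitle

\section{Introduction}

The linear characters of the symmetric groups have two well-known positivity
properties. One becomes visible when a Young diagram is described by the sides
of its rectangles, the other when it is described by its free cumulants. Both
were explained by the Stanley character formula.

Both properties have conjectural spin versions, due to De Stavola \cite{DS} and
to Matsumoto \cite{Mat}. The Stanley formula has a spin version too, the main
result of Matsumoto and \'Sniady \cite{MS}. This time, however, positivity cannot
be read off from the formula. It is written in terms of the \emph{double} of a
shifted Young diagram, and the passage from the double back to the shifted
diagram creates minus signs. The present paper is about these signs.

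\subsection{Normalized characters}

For a partition $\pi$ we write $|\pi|$ for the sum of its parts, $\ell(\pi)$ for
their number, and $m_i(\pi)$ for the number of parts equal to $i$. A partition is
\emph{odd} (or \emph{even}) if all its parts are odd (or even), and \emph{strict}
if its parts are distinct.

Let $|\pi|=k$. For a Young diagram $\lambda$ and a strict partition $\xi$, both
with $n\geq k$ boxes, put
\[
\Ch_\pi(\lambda)=\frac{n!}{(n-k)!}\,
\frac{\chi^\lambda(\pi\cup 1^{n-k})}{\chi^\lambda(1^n)},
\qquad
\ChSpin_\pi(\xi)=\frac{n!}{(n-k)!}\,
\frac{X^\xi(\pi\cup 1^{n-k})}{X^\xi(1^n)}.
\]
Both quantities are zero if $n<k$. Here $\chi^\lambda$ is the irreducible linear
character. In the second formula $\pi$ is odd, and the numbers $X^\xi(\sigma)$
are the coefficients of the power sum $p_\sigma$ in the basis of Schur's
$P$-functions. Up to powers of $\sqrt2$ they are the irreducible spin characters
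\cite{Iva}.

\subsection{Stanley formulas}

For $\sigma_1,\sigma_2\in\Sym{k}$ let $N_{\sigma_1,\sigma_2}(\lambda)$ count the
ways of assigning columns to the cycles of $\sigma_1$ and rows to the cycles of
$\sigma_2$ so that any two intersecting cycles determine a box of $\lambda$. Let
$|\sigma_1\vee\sigma_2|$ be the number of orbits of
$\langle\sigma_1,\sigma_2\rangle$ on $[k]=\{1,\dots,k\}$. The \emph{double}
$D(\xi)$ is the Young diagram with Frobenius coordinates
$(\xi_1,\xi_2,\dots\mid\xi_1-1,\xi_2-1,\dots)$. With $\pi$ viewed as a
permutation, the linear formula \cite{Fer10,FS} and the spin formula \cite{MS}
read
\begin{align}
\label{eq:stanley}
\Ch_\pi(\lambda)&=\sum_{\sigma_1\sigma_2=\pi}(-1)^{\sigma_1}
N_{\sigma_1,\sigma_2}(\lambda),\\
\label{eq:spin-stanley}
\ChSpin_\pi(\xi)&=\sum_{\sigma_1\sigma_2=\pi}
\frac{(-1)^{\sigma_1}}{2^{|\sigma_1\vee\sigma_2|}}\,
N_{\sigma_1,\sigma_2}\big(D(\xi)\big).
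\end{align}
In particular $\ChSpin_k(\xi)=\frac12\Ch_k\big(D(\xi)\big)$ for odd $k$.

\medskip
\textbf{We want to know what remains of \eqref{eq:spin-stanley} after all
cancellations, when it is expressed in independent coordinates of $\xi$.}

\subsection{The main result 1. Spin Stanley formula without cancellations}

\subsubsection{De Stavola's conjecture}

Let $\bP=(\bp_1,\dots,\bp_l)$ and $\bQ=(\bq_1,\dots,\bq_l)$. The
\emph{multirectangular strict partition} $\bP\boxtimes\bQ$ has the parts
$\bq_s,\bq_s-1,\dots,\bq_s-\bp_s+1$ for $s=1,\dots,l$. The character
$\ChSpin_\pi(\bP\boxtimes\bQ)$ is a polynomial in these coordinates, called the
\emph{spin Stanley polynomial}. For $\pi=(1)$ it equals
$\sum_s\big(\bp_s\bq_s-\frac12\bp_s^2+\frac12\bp_s\big)$, which dictates the
following choice of signs:
\[
F_\pi(\bP,\bQ):=(-1)^{\ell(\pi)}\,\ChSpin_\pi\big((-\bP)\boxtimes\bQ\big).
\]
De Stavola \cite[Chapter 4]{DS} conjectured that for a single odd cycle the
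coefficients are nonnegative, and proved it for the terms of the top degree.
Formula \eqref{eq:spin-stanley} computes $F_\pi$, but with cancellations, because
the sides of the rectangles of the double include the differences
$\bq_s-\bq_{s+1}-\bp_s$.

\subsubsection{Graphs and residues}

For a partition $\pi$ of $k$ let $E_\pi$ be the set of those $i\in[k-1]$ which
are not of the form $\pi_1+\dots+\pi_j$. The edges $\{i,i+1\}$ with $i\in E_\pi$
form $\ell(\pi)$ disjoint paths covering $[k]$. For a simple graph $G$ on $[k]$
let $|G\vee\pi|$ be the number of connected components of the union of $G$ with
these paths. For a series $H(z)=z+h_2z^{-1}+h_3z^{-2}+\cdots$ define
\[
I_{G,\pi}(H)=[z_1^{-1}]\cdots[z_k^{-1}]\ \prod_{i=1}^k H(z_i)
\prod_{i\in E_\pi}\frac1{z_{i+1}-z_i}
\prod_{\{i<j\}\in G}\frac1{(z_j-z_i)^2-1}.
\]
Each fraction is expanded in negative powers of its variable with the larger
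index, and the coefficients are extracted starting from $z_k$. All these
expansions have nonnegative integer coefficients. Hence $I_{G,\pi}(H)$ is a
polynomial in $h_2,h_3,\dots$ with nonnegative integer coefficients.

\subsubsection{The formula}

Put
\[
\ba_s=\binom{\bq_s+1}{2},\qquad \bb_s=\bp_s\bq_s+\binom{\bp_s+1}{2}
\]
and
\[
\mathbf H(z)=z\prod_{s=1}^l
\left(1+\frac{2\bb_s}{z^2-z-2\ba_s-2\bb_s}\right).
\]
The expansion of $\mathbf H$ at infinity contains no minus signs.

\begin{theorem}[The main result 1]
\label{thm:main1}
For each odd partition $\pi$ of $k$,
\begin{equation}
\label{eq:main}
F_\pi(\bP,\bQ)=\sum_G\frac{1}{2^{|G\vee\pi|}}\,I_{G,\pi}(\mathbf H),
\end{equation}
where $G$ runs over the simple graphs on $[k]$. Every summand is a polynomial in
$\ba_1,\bb_1,\dots,\ba_l,\bb_l$ with nonnegative integer coefficients.

In particular, all coefficients of $F_\pi(\bP,\bQ)$ are nonnegative, and De
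Stavola's conjecture is true.
\end{theorem}

We prove this in Section~\ref{sec:main1}.

\begin{example}
For $l=1$ we have
\[
F_1=\bb,\qquad F_{1,1}=\bb^2+\bb,\qquad F_3=2\ba\bb+4\bb^2+2\bb.
\]
\end{example}

\subsubsection{Relation to earlier work}

Let $x(\Box)$ be the content of a box (column minus row), and let
\begin{equation}
\label{eq:H}
H_\lambda(z)=z\prod_{\Box\in\lambda}
\frac{(z-x(\Box))^2-1}{(z-x(\Box))^2}.
\end{equation}
This is the reciprocal of the Cauchy transform of Kerov's transition measure.
Rattan and \'Sniady \cite{RS} conjectured that $(-1)^{\ell(\pi)}\Ch_\pi$ is a
positive polynomial in the coefficients of $H_\lambda$, and Koshida \cite{Kos}
proved it by means of the Heisenberg category. For one cycle, positivity of
$F_\pi$ can also be deduced from Koshida's theorem and \eqref{eq:Hdouble} below.
For several cycles we need the contribution of each connected component
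separately, and the sum over graphs provides it. Iterated residues of a similar
shape are used in random matrix theory \cite{BG}, and triangular numbers serve as
coordinates of shifted diagrams in \cite{Pet}.

\subsection{The main result 2. Spin Kerov polynomials: integrality}

The \emph{free cumulants} $R_m=R_m(\lambda)$ are defined by
\begin{equation}
\label{eq:R}
z=H(z)+\sum_{m\geq2}R_m\,H(z)^{1-m},
\end{equation}
where $H=H_\lambda$. The \emph{Kerov polynomial} $K_k\in\Z[R_2,R_3,\dots]$
expresses $\Ch_k$ in free cumulants. We write $\Res$ for the coefficient of
$z^{-1}$ in the expansion at infinity. Then \cite{Bia03}
\begin{equation}
\label{eq:frobenius}
kK_k=-\Res H(z)H(z+1)\cdots H(z+k-1).
\end{equation}
We call $|\mu|$ the \emph{weight} of the monomial
$R_\mu=R_{\mu_1}R_{\mu_2}\cdots$. Each monomial of $K_k$ has weight $k+1-2g$ for
some integer $g\geq0$, called its \emph{genus}. The part of genus zero is
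$R_{k+1}$, and there is no constant term. Kerov's conjecture that the
coefficients of $K_k$ are nonnegative was proved by F\'eray \cite{Fer09}; see
also \cite{DFS}.

Matsumoto \cite{Mat} introduced the \emph{spin free cumulants}
$\RR_{2j}(\xi)=\frac12R_{2j}\big(D(\xi)\big)$. He showed that for odd $k$ there is
a unique $\KSpin_k\in\Q[\RR_2,\RR_4,\dots]$ which expresses $\ChSpin_k$, for
example
\[
\KSpin_7=\RR_8+70\RR_6+168\RR_4\RR_2+56\RR_2^3+469\RR_4+560\RR_2^2+180\RR_2 .
\]
He conjectured that \emph{the coefficients of $\KSpin_k$ are nonnegative
integers} \cite[Conjecture 1.6]{Mat}. The arithmetic half of this conjecture has
a short proof, given in Section~\ref{sec:odd}.

\begin{theorem}[The main result 2]
\label{thm:main2}
For each odd partition $\pi$ we have $\ChSpin_\pi\in\Z[\RR_2,\RR_4,\dots]$. The
coefficient $[\RR_\mu]\KSpin_k$ is an integer divisible by $2^{\ell(\mu)-1}$.
\end{theorem}

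\subsection{The main result 3. Spin Kerov polynomials: positivity}

\begin{theorem}[The main result 3]
\label{thm:main3}
Let $k$ be odd, and let $\mu$ be an even partition of $k+1-2g$ with $\ell\geq1$
parts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} If $\ell=1$ or $g\leq1$, then
$[\RR_\mu]\KSpin_k=2^{\ell-1}[R_\mu]K_k\geq0$.
\item\label{it:b} If $\ell=2$, then $[\RR_\mu]\KSpin_k\geq2\,[R_\mu]K_k\geq0$.
\item\label{it:c} If $g\geq2$, then $[R_\mu]K_k>0$ and
\[
[\RR_\mu]\KSpin_k=2^{\ell-1}\,[R_\mu]K_k\cdot
\Big(1+O\big(\ell/k^2\big)\Big),
\]
with a constant depending only on $g$. Hence for $k\geq k_0(g)$ all
coefficients of $\KSpin_k$ of genus $g$ are positive.
\item\label{it:d} If $\mu$ is fixed and $k\to\infty$, then
\[
[\RR_\mu]\KSpin_k\sim
\frac{2^{2\ell-1}}{(|\mu|-\ell-1)!\,\prod_i m_i(\mu)!}\
(k-2)!\,(\log k)^{|\mu|-2}.
\]
Hence this coefficient is positive for $k\geq k_0(\mu)$.
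\end{enumerate}
\end{theorem}

The identities in \ref{it:a} were guessed in \cite{Mat} from the values for
$k\leq9$. We know of no earlier result on the conjecture beyond these values.

\subsubsection{By-product: Kerov's conjecture}

Part \ref{it:c} needs a \emph{lower} bound for the coefficients of $K_k$ which is
uniform in $\mu$. We obtain it from a proof of Kerov's conjecture which appears to
be new. It is a short induction based on \eqref{eq:frobenius} alone, and it uses
no maps.

\subsubsection{Open problem: the remaining coefficients}

We do not prove Matsumoto's conjecture in full. By Theorem~\ref{thm:main3} a
negative coefficient would have at least three factors and genus at least two,
and each genus and each monomial admit only finitely many of them. The inequality
in \ref{it:b} does not extend to three factors: the tables in \cite{Mat} give
$[\RR_2^3]\KSpin_9=9120$, while $4\,[R_2^3]K_9=9600$.

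\subsection{Structure of the paper}

Section~\ref{sec:main1} proves Theorem~\ref{thm:main1}. In Section~\ref{sec:odd}
we express the odd free cumulants of a double through the even ones. This gives
Theorem~\ref{thm:main2} and Theorem~\ref{thm:main3}\ref{it:a}. Part \ref{it:b} is
proved in Section~\ref{sec:quadratic}, part \ref{it:c} in
Sections~\ref{sec:kerov} and~\ref{sec:genus}, and part \ref{it:d} in
Section~\ref{sec:monomial}.

Inequalities between polynomials or power series are always understood
coefficientwise, and so are absolute values.

\section{Proof of the cancellation-free formula}
\label{sec:main1}

\subsection{The linear case}

Write $f^\lambda=\chi^\lambda(1^{|\lambda|})$. We use two standard facts
\cite{Ker}. The function $H_\lambda$ vanishes at the content of each box which can
be added to $\lambda$, and
\begin{equation}
\label{eq:cotransition}
H_\lambda(z)=z-\sum_{\Box}\frac{|\lambda|\,f^{\lambda\setminus\Box}}{f^\lambda}\,
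\frac1{z-x(\Box)},
\end{equation}
where $\Box$ runs over the boxes which can be removed.

\begin{proposition}
\label{prop:linear}
For all partitions $\pi$ and $\lambda$,
\[
(-1)^{\ell(\pi)}\Ch_\pi(\lambda)=\sum_G I_{G,\pi}(H_\lambda).
\]
\end{proposition}

\begin{proof}
Let $n=|\lambda|$ and $k=|\pi|$. As in \cite{Gre}, we compute the character from
Young's orthogonal form. For a standard tableau let $x_i$ be the content of the
entry $n+1-i$. The transposition $(n-i,n+1-i)$ maps the basis vector of this
tableau to $1/(x_i-x_{i+1})$ times itself, plus a multiple of the vector in which
the two entries are exchanged. The product of these transpositions over
$i\in E_\pi$ has cycle type $\pi\cup1^{n-k}$. No nonempty subproduct is the
identity, so the diagonal entries simply multiply. Thus
\begin{equation}
\label{eq:chains}
\Ch_\pi(\lambda)=\sum_{\lambda=\lambda^0\supset\dots\supset\lambda^k}\
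\prod_{j=1}^k\frac{|\lambda^{j-1}|\,f^{\lambda^j}}{f^{\lambda^{j-1}}}\
\prod_{i\in E_\pi}\frac1{x_i-x_{i+1}},
\end{equation}
where $\lambda^j$ arises from $\lambda^{j-1}$ by removing one box, of content
$x_j$. For $k>n$ both sides vanish.

On the other hand, $\sum_GI_{G,\pi}(H_\lambda)=\Phi_0$, where the polynomials
$\Phi_j(z_1,\dots,z_j)$ are given by $\Phi_k=1$ and
\[
\Phi_{j-1}=[z_j^{-1}]\ \bigg(H_\lambda(z_j)
\prod_{i<j}\frac{(z_j-z_i)^2}{(z_j-z_i)^2-1}\bigg)\,\epsilon_j\,\Phi_j .
\]
Here $\epsilon_j=1/(z_j-z_{j-1})$ if $j-1\in E_\pi$, and $\epsilon_j=1$
otherwise. Fix a chain $\lambda^0\supset\dots\supset\lambda^{j-1}$ and substitute
$z_i=x_i$ for $i<j$. By \eqref{eq:H} the bracket becomes
$H_{\lambda^{j-1}}(z_j)$. Its zero at $x_{j-1}$ cancels the possible pole of
$\epsilon_j$. The coefficient of $z_j^{-1}$ at infinity is the sum of the finite
residues, so \eqref{eq:cotransition} gives
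\[
\Phi_{j-1}(x_1,\dots,x_{j-1})=-\sum_{\lambda^j}
\frac{|\lambda^{j-1}|\,f^{\lambda^j}}{f^{\lambda^{j-1}}}\,
(\epsilon_j\Phi_j)(x_1,\dots,x_j).
\]
Iterating and comparing with \eqref{eq:chains}, we get
$\Phi_0=(-1)^{k+|E_\pi|}\Ch_\pi(\lambda)$. Finally, $|E_\pi|=k-\ell(\pi)$.
\end{proof}

\subsection{Connected components}

Define the \emph{connected characters} $\ChCon_\pi$ recursively by
\[
\Ch_\pi=\sum_J\ \prod_{B\in J}\ChCon_{(\pi_i:\,i\in B)},
\]
where $J$ runs over the set-partitions of $[\ell(\pi)]$. The summands of
\eqref{eq:stanley} are multiplicative over the orbits of
$\langle\sigma_1,\sigma_2\rangle$. So $\ChCon_\pi$ is the part of
\eqref{eq:stanley} with one orbit, and \eqref{eq:spin-stanley} says that
\begin{equation}
\label{eq:connected}
\ChSpin_\pi(\xi)=\sum_J\ \prod_{B\in J}
\tfrac12\,\ChCon_{(\pi_i:\,i\in B)}\big(D(\xi)\big).
\end{equation}
Likewise, $I_{G,\pi}$ is multiplicative over the connected components, since
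distinct components involve disjoint sets of variables. By
Proposition~\ref{prop:linear},
\begin{equation}
\label{eq:connected2}
(-1)^{\ell(\pi)}\ChCon_\pi(\lambda)=\sum_{G:\ |G\vee\pi|=1}I_{G,\pi}(H_\lambda).
\end{equation}

Note also that \emph{the polynomial $I_{G,\pi}\in\Z[h_2,h_3,\dots]$ has no
constant term}. Indeed, for $H(z)=z$ the last extraction is applied to a
polynomial in $z_1$.

\subsection{The spin case}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Equations \eqref{eq:connected} and \eqref{eq:connected2} give
\[
(-1)^{\ell(\pi)}\ChSpin_\pi(\xi)=
\sum_G2^{-|G\vee\pi|}\,I_{G,\pi}\big(H_{D(\xi)}\big).
\]
The $i$-th diagonal hook of $D(\xi)$ has the contents $1-\xi_i,\dots,\xi_i$. The
product \eqref{eq:H} telescopes along each hook:
\begin{equation}
\label{eq:Hdouble}
H_{D(\xi)}(z)=z\prod_i\frac{z^2-z-\xi_i(\xi_i+1)}{z^2-z-\xi_i(\xi_i-1)}.
\end{equation}
For $\xi=\bP\boxtimes\bQ$ it telescopes once more, to
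\[
z\prod_{s=1}^l\frac{z^2-z-\bq_s(\bq_s+1)}{z^2-z-(\bq_s-\bp_s)(\bq_s-\bp_s+1)}.
\]
We thus have an identity between polynomials in $\bP$ and $\bQ$. Replacing $\bP$
by $-\bP$ turns the last product into $\mathbf H(z)$, which proves
\eqref{eq:main}.

Each coefficient of $\mathbf H(z)-z$ is twice a polynomial in the $\ba_s,\bb_s$
with nonnegative integer coefficients. Moreover, $I_{G,\pi}$ is a product of
$|G\vee\pi|$ polynomials with nonnegative integer coefficients and no constant
terms. So the denominator $2^{|G\vee\pi|}$ cancels.
\end{proof}

\section{Odd free cumulants of a double}
\label{sec:odd}

\subsection{Elimination of the odd cumulants}

By \eqref{eq:Hdouble}, the function $H_{D(\xi)}$ has the form
\begin{equation}
\label{eq:beta}
H(z)=z\Big(1+\sum_{j\geq1}\beta_j\,(z^2-z)^{-j}\Big).
\end{equation}
Regard $\beta_j$ as an indeterminate of weight $2j$. The coefficient
$h_m=[z^{1-m}]H(z)$ is an integer linear combination of the $\beta_j$ with
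$2j\leq m$, and $\beta_j$ occurs in $h_{2j}$ with coefficient $1$. By
\eqref{eq:R}, $R_m+h_m$ is an integer polynomial in $h_2,\dots,h_{m-1}$, which is
homogeneous of degree $m$ if $h_i$ has degree $i$. Therefore
$R_{2j}+\beta_j\in\Z[\beta_1,\dots,\beta_{j-1}]$. This triangular system can be
solved for the $\beta_j$ over $\Z$, and we obtain
\[
R_{2j+1}=O_{2j+1}(R_2,R_4,\dots,R_{2j})
\]
for an integer polynomial $O_{2j+1}$ of weight at most $2j$ with no constant
term. For example, $O_3=R_2$ and $O_5=2R_4-R_2-R_2^2$. The minus signs here are
the source of the difficulty. Define
\[
K^D_k=K_k(R_2,O_3,R_4,O_5,\dots)\in\Z[R_2,R_4,\dots].
\]
Since $\ChSpin_k(\xi)=\frac12\Ch_k\big(D(\xi)\big)$, we have
\begin{equation}
\label{eq:KD}
[\RR_\mu]\KSpin_k=2^{\ell(\mu)-1}\,[R_\mu]K^D_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The second claim follows from \eqref{eq:KD}. By \eqref{eq:connected2},
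$\ChCon_\pi\big(D(\xi)\big)$ is an integer polynomial with no constant term in
the $h_m$, hence also in the $R_{2j}=2\RR_{2j}$. Now \eqref{eq:connected} gives
the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}\ref{it:a}]
As $k$ is odd, all monomials of $K_k$ have even weight. A monomial which contains
an odd cumulant therefore contains at least two, and its weight is at most $k-1$.
After the substitution it contributes only to monomials with at least two factors
and of weight at most $k-3$.
\end{proof}

\subsection{A functional equation}

Let $c(w)=\sum_{m\geq2}R_mw^{-m}$ with $R_{2j+1}=O_{2j+1}$, and let $c_+$ and
$c_-$ be its even and odd parts. We denote by
$\widehat f(x)=\sum_{m\geq1}f_m\,x^{m-1}/(m-1)!$ the \emph{Borel transform} of a
series $f(w)=\sum_{m\geq0}f_mw^{-m}$. The transform of $f(w+1)$ is
$e^{-x}\widehat f(x)$.

\begin{lemma}
\label{lem:FE}
We have
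\begin{equation}
\label{eq:FE}
c(-w)=c\left(w+\frac1{1+c(-w)}\right).
\end{equation}
Up to terms which are at least quadratic in $R_2,R_4,\dots$,
\begin{equation}
\label{eq:tanh}
\widehat{c_-}(x)=\tanh(x/2)\ \widehat{c_+}(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:R} we have $z/H(z)=1+c\big(H(z)\big)$. By \eqref{eq:beta} this
series is invariant under $z\mapsto1-z$. Take $w=-H(1-z)$ as the new variable.
Then $c(-w)=c\big(H(z)\big)$ and
\[
H(z)-w=\frac{z+(1-z)}{1+c(-w)},
\]
which proves \eqref{eq:FE}. The linear part of \eqref{eq:FE} is $c(-w)=c(w+1)$,
that is, $\widehat{c_+}-\widehat{c_-}=e^{-x}(\widehat{c_+}+\widehat{c_-})$.
\end{proof}

\section{Quadratic terms}
\label{sec:quadratic}

The Taylor coefficients of $\tanh$ alternate in sign, so positivity of $K_k$ is not
enough for our purposes. We need the following stronger property. Put
$L(t)=2\artanh t$.

\begin{proposition}
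\label{prop:quadratic}
Let
\[
f_1(x)=\sum_{i\geq2}\alpha_i\frac{x^{i-1}}{(i-1)!},\qquad
f_2(x)=\sum_{j\geq2}\alpha'_j\frac{x^{j-1}}{(j-1)!}
\]
converge near $0$. Suppose that $\varphi_s(t)=f_s\big(L(t)\big)$ has nonnegative
coefficients for $s=1,2$. Then for every $k\geq1$
\begin{equation}
\label{eq:bilinear}
\sum_{i,j}\alpha_i\,\alpha'_j\,
\frac{\partial^2K_k}{\partial R_i\,\partial R_j}(0)\geq0.
\end{equation}
\end{proposition}

\begin{proof}
We use two results on rooted one-face maps with $k$ edges on oriented surfaces.
In a bipartite map the root vertex is declared white.
\begin{itemize}
\item By \cite{Fer09,DFS}, the derivative in \eqref{eq:bilinear} counts the
bipartite maps with two black vertices, labelled $1$ and $2$, and with $i+j-2$
white vertices, at least $i$ of which are adjacent to $1$ and at least $j$ of
which are adjacent to $2$.
\item By \cite[Theorem 5]{CFF}, for any function $\psi$ of the underlying
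vertex-rooted graph, the sum of $\psi$ over all maps equals
\[
2^{-k-1}\sum_{T,\sigma}2^{\mathrm{cyc}(\sigma)}\,\psi(T/\sigma).
\]
Here $T$ is a rooted plane tree with $k$ edges, $\sigma$ is a permutation of its
vertices with $\mathrm{cyc}(\sigma)$ cycles, all of odd length, and $T/\sigma$
arises by merging the vertices of each cycle.
\end{itemize}

Say that a white vertex has type $1$ or $2$ if it is adjacent only to that black
vertex, and type $3$ if it is adjacent to both. A map with $n_s$ white vertices of
type $s$ contributes to \eqref{eq:bilinear} the amount
\[
W(n_1,n_2,n_3)=\sum_{\substack{d_1,d_2\geq1\\ d_1+d_2=n_3}}
\alpha_{n_1+d_1+1}\,\alpha'_{n_2+d_2+1}.
\]
By Taylor's formula, the exponential generating function of $W$ is
\begin{equation}
\label{eq:egf}
\sum_{d_1,d_2\geq1}f_1^{(d_1)}(x_1)\,f_2^{(d_2)}(x_2)\,
\frac{x_3^{d_1+d_2}}{(d_1+d_2)!}
=\iint f_1'(y_1)f_2'(y_2)\,dy_1\,dy_2,
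\end{equation}
with the integral over $y_1\geq x_1$, $y_2\geq x_2$, $y_1+y_2\leq x_1+x_2+x_3$.

The graph $T/\sigma$ is bipartite exactly when $\sigma$ preserves the colours of
$T$. Fix $T$ and the black part of $\sigma$, which consists of two labelled
cycles. This assigns types to the white vertices of $T$; say there are $N_s$ of
type $s$. The odd cycles, counted with weight $2$, have exponential generating
function $L$. So the sum of $2^{\mathrm{cyc}}\,W$ over the white part of $\sigma$
is the coefficient of $\prod_st_s^{N_s}/N_s!$ in \eqref{eq:egf} evaluated at
\[
x_1=L(t_1),\qquad x_2=L(t_2),\qquad x_1+x_2+x_3=L(t),
\]
where $t=t_1+t_2+t_3$. It suffices to show that this series has nonnegative
coefficients.

Let $t_1,t_2,t_3>0$ be small and substitute $y_s=L(\tau_s)$. By the addition
formula for $\tanh$, the domain becomes $t_s\leq\tau_s\leq t$ and
$\tau_1+\tau_2\leq t(1+\tau_1\tau_2)$. Write $\tau_1=t_1+\vartheta r$ and
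$\tau_2=t_2+(1-\vartheta)r$, with $\vartheta\in[0,1]$ and $r\geq0$. The last
inequality becomes
\[
r\leq t_3+t\,(t_1+\vartheta r)\big(t_2+(1-\vartheta)r\big).
\]
For small $r$ the right-hand side is a contraction, so this means $r\leq r_*$,
where $r_*$ is the fixed point. Iteration from $r=0$ shows that $r_*$ is a power
series in $t_1,t_2,t_3$ with nonnegative coefficients, convergent uniformly in
$\vartheta$. Hence \eqref{eq:egf} equals
\[
\int_0^1\!\!\int_0^{r_*}\varphi_1'(t_1+\vartheta r)\,
\varphi_2'\big(t_2+(1-\vartheta)r\big)\,r\,dr\,d\vartheta,
\]
which has nonnegative coefficients as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}\ref{it:b}]
Let $\mu=(\mu_1,\mu_2)$. The monomials of $K_k$ have even weight. By the chain
rule, the derivative of $K_k^D$ with respect to $R_{\mu_1}$ and $R_{\mu_2}$ at $0$
is therefore the same derivative of $K_k$, plus the sum \eqref{eq:bilinear} taken
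over odd $i,j$ with $\alpha_i=[R_{\mu_1}]O_i$ and $\alpha'_j=[R_{\mu_2}]O_j$. By
\eqref{eq:tanh}, this choice corresponds to
$\varphi_s(t)=t\,L(t)^{\mu_s-1}/(\mu_s-1)!$. Apply
Proposition~\ref{prop:quadratic} and \eqref{eq:KD}.
\end{proof}

\section{Kerov's conjecture, revisited}
\label{sec:kerov}

In this section $R_2,R_3,\dots$ are independent indeterminates, and
$H(z)=z+O(z^{-1})$ is the formal solution of \eqref{eq:R}.

\subsection{Cones and functionals}

For integers $i,j$ put
\[
H_j=H(z+j),\quad u_j=\frac1{H_j},\quad
\rho_{i,j}=\sum_{a,b\geq1}R_{a+b}\,u_i^au_j^b,\quad
C_{i,j}=\frac1{1-\rho_{i,j}}.
\]
Subtracting two copies of \eqref{eq:R} gives $H_j-H_i=(j-i)C_{i,j}$, that is,
\begin{equation}
\label{eq:step}
u_i=u_j+(j-i)\,u_iu_jC_{i,j}.
\end{equation}
Let $\M_a$ consist of those series in $z^{-1}$ which can be written as a power
series in finitely many of the $u_i$ with $i\leq a$, the coefficients being
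polynomials in $R_2,R_3,\dots$ with nonnegative coefficients. This set is closed
under sums and products. For $i\leq i'\leq a$ and $j\leq j'\leq a$ we have
\begin{equation}
\label{eq:monotone}
u_i\in u_{i'}(1+\M_a),\qquad C_{i,j}\in C_{i',j'}(1+\M_a).
\end{equation}
The first relation follows from \eqref{eq:step}. It implies
$\rho_{i,j}-\rho_{i',j'}\in\M_a$, and the second relation then follows from
$C_{i,j}=C_{i',j'}\big(1+(\rho_{i,j}-\rho_{i',j'})C_{i,j}\big)$.

For a power series $f$ in $z^{-1}$ and $N\geq1$ put
$\Lambda_N(f)=\Res fH_1\cdots H_{N-1}$. Let $\Lambda_0(f)$ be the constant term
of $f$, and let $\Lambda_N=0$ for $N<0$. The residue is invariant under
translations of $z$, so $\Lambda_{k+1}(1)=-kK_k$ and
\begin{equation}
\label{eq:shift}
\Lambda_N\big(u_1\cdots u_j\,f(z+j)\big)=\Lambda_{N-j}\big(f(z)\big).
\end{equation}
Applying \eqref{eq:step} to one factor after another, we get
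\begin{equation}
\label{eq:telescope}
u_0^p=u_1\cdots u_p+\sum_{j=1}^pj\,\gamma_{p,j},\qquad
\gamma_{p,j}:=u_1\cdots u_j\,C_{0,j}\,u_0^{p-j+1}.
\end{equation}

\begin{lemma}
\label{lem:parity}
For $N\geq1$, the polynomial $-\frac N2\Lambda_N(1)$ is the sum of those terms of
\[
\Gamma_N:=\sum_{p\geq1}R_{p+1}\sum_{j=1}^pj\,\Lambda_N(\gamma_{p,j})
\]
whose weight has the same parity as $N$.
\end{lemma}

\begin{proof}
Let $\Pi=H_1\cdots H_{N-1}$ and $r_j=z+j-H_j=\sum_pR_{p+1}u_j^p$. Translation
invariance gives $\Res(H_N-H_0)\Pi=0$, so
\[
-N\Lambda_N(1)=\Res(r_0-r_N)\Pi.
\]
Let $\iota$ be the automorphism $R_m\mapsto(-1)^mR_m$. Then
$\iota H(z)=-H(-z)$. The substitution $z\mapsto-z-N$ changes the sign of the
residue, sends $H_j$ to $-\iota H_{N-j}$, and sends $r_N$ to $-\iota r_0$. Hence
\[
\Lambda_N(1)=(-1)^N\iota\Lambda_N(1),\qquad
-N\Lambda_N(1)=\Lambda_N(r_0)+(-1)^N\iota\Lambda_N(r_0).
\]
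By \eqref{eq:shift} and \eqref{eq:telescope} we have
$\Lambda_N(r_0)=\Gamma_N+\sum_pR_{p+1}\Lambda_{N-p}(1)$. By the first of the two
identities above, which is trivially true for $N\leq0$ too, all weights in the last
sum have the parity of $N+1$.
\end{proof}

\subsection{Positivity}

Put $L_N(f)=\Lambda_N(C_{0,0}f)$.

\begin{proposition}
\label{prop:positive}
We have $L_N(f)\geq0$ for all $N$ and all $f\in\M_0$. Moreover, $K_k\geq0$ for
all $k\geq1$.
\end{proposition}

\begin{proof}
We use induction on $N$. The case $N\leq0$ is clear, so let $N\geq1$. By
\eqref{eq:shift} and the inductive hypothesis,
\begin{equation}
\label{eq:IH}
\Lambda_N(f)\geq0\quad\text{for }f\in u_1\cdots u_j\,C_{j,j}\,\M_j,\quad j\geq1.
\end{equation}
If $f$ is a nonconstant monomial in $u_0,u_{-1},\dots$, then
$C_{0,0}f\in u_1C_{1,1}\M_1$ by \eqref{eq:monotone}, so $L_N(f)\geq0$. Only $f=1$
remains.

By \eqref{eq:monotone} we have $\gamma_{p,j}\in u_1\cdots u_jC_{j,j}\M_j$ and
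$C_{0,0}u_0^{p+1}\in\gamma_{p,j}(1+\M_j)$. So \eqref{eq:IH} gives
\[
0\leq\Lambda_N(\gamma_{p,j})\leq L_N(u_0^{p+1}).
\]
The right-hand side vanishes unless $p+1\leq N$. Lemma~\ref{lem:parity} now yields
\[
0\leq-N\Lambda_N(1)\leq2\Gamma_N\leq
\sum_pp(p+1)R_{p+1}L_N(u_0^{p+1})\leq N\,L_N(\rho_{0,0}).
\]
Since $C_{0,0}=1+C_{0,0}\rho_{0,0}$, we conclude that
$L_N(1)=\Lambda_N(1)+L_N(\rho_{0,0})\geq0$. This completes the induction. The
first inequality of the chain, for $N=k+1$, says that $K_k\geq0$.
\end{proof}

\subsection{A lower bound}

Let $\rho=\sum_{m\geq2}(m-1)R_m$, $C=1/(1-\rho)$ and $C_\mu=[R_\mu]C$. Let
$\theta$ be the derivation $\theta R_\mu=|\mu|R_\mu$. Suppose that $\mu$ has
$\ell\geq1$ parts, all at least $2$; then $C_\mu>0$. For $\alpha\geq1$ and
$d\leq\ell$,
\begin{equation}
\label{eq:coefficient}
[R_\mu]\ C^\alpha\prod_{s=1}^d\theta^{i_s}\rho
=C_\mu\binom{\ell-d+\alpha-1}{\alpha-1}\frac1{\ell!}
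\sum_{\sigma\in\Sym{\ell}}\prod_{s=1}^d\mu_{\sigma(s)}^{i_s},
\end{equation}
and for $d>\ell$ the left-hand side vanishes. Indeed, only the term
$\rho^{\ell-d}$ of $C^\alpha$ matters, and all orderings of the parts of $\mu$
contribute equally to $C_\mu=[R_\mu]\rho^\ell$.

Below, $\gtrsim$ and $\lesssim$ hide positive constants which depend only on $g$.

\begin{proposition}
\label{prop:lower}
If $|\mu|=k+1-2g$ with $g\geq1$, then
\[
k\,[R_\mu]K_k\gtrsim k^{4g}\,\ell^{2g-4}\,C_\mu .
\]
\end{proposition}

\begin{proof}
We now know \eqref{eq:IH} for every $N$. Together with \eqref{eq:monotone} and
\eqref{eq:shift} it gives
\begin{equation}
\label{eq:lower}
\Lambda_N(\gamma_{p,j})\geq L_{N-j}(u_0^{p-j+1}),\qquad
L_N(\gamma_{p,j})\geq L_{N-j}(C_{0,0}u_0^{p-j+1}),
\end{equation}
as well as $L_N(u_1\cdots u_p)\geq0$. For $p\geq1$ and $s\geq0$ define a power
series $V_{p,s}$ by
\[
[R_\nu]V_{p,s}=[R_\nu]\,L_{|\nu|+p+s}(u_0^p).
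\]
Then $V_{p,0}\geq1$. Since $C_{0,0}=\sum_\nu C_\nu R_\nu u_0^{|\nu|}$, relations
\eqref{eq:telescope} and \eqref{eq:lower} show that
\begin{equation}
\label{eq:Vrec}
V_{p,s}\geq\sum_{j=1}^pj\sum_\nu C_\nu R_\nu\,V_{p-j+1+|\nu|,\,s-1}.
\end{equation}

We claim that for $1\leq s\leq2g$ and all $p$ and $\eta$,
\begin{equation}
\label{eq:V}
[R_\eta]V_{p,s}\gtrsim p^2\,(p+|\eta|)^{2s-2}\,[R_\eta]C^s.
\end{equation}
For $s=1$ this is immediate from \eqref{eq:Vrec}. For $s\geq2$ keep only
$j\leq\lceil p/2\rceil$ in \eqref{eq:Vrec}. These $j$ sum to at least $p^2/8$ and
satisfy $p-j+1\geq p/2$. By induction,
\[
[R_\eta]V_{p,s}\gtrsim p^2(p+|\eta|)^{2s-4}
\sum_{\nu^1\cup\dots\cup\nu^s=\eta}C_{\nu^1}\cdots C_{\nu^s}\,(p+|\nu^1|)^2 .
\]
By symmetry we may replace $(p+|\nu^1|)^2$ by the average of $(p+|\nu^i|)^2$ over
$i$. This average is at least $(p+|\eta|/s)^2$, which proves \eqref{eq:V}.

Now use Lemma~\ref{lem:parity} with $N=k+1$, the first inequality in
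\eqref{eq:lower}, and \eqref{eq:V}, again keeping only $j\leq\lceil p/2\rceil$:
\begin{multline*}
\binom{k+1}2[R_\mu]K_k\geq\sum_p\sum_{j=1}^pj\,[R_\mu]\,R_{p+1}V_{p-j+1,2g}\\
\gtrsim|\mu|^{4g-2}\,[R_\mu]\,C^{2g}\sum_pp^4R_{p+1}
\gtrsim|\mu|^{4g-2}\,[R_\mu]\,C^{2g}\,\theta^3\rho .
\end{multline*}
By \eqref{eq:coefficient} and convexity, the last coefficient is
$\gtrsim C_\mu\,\ell^{2g-1}(|\mu|/\ell)^3$. Finally, $|\mu|\gtrsim k$.
\end{proof}

\section{Asymptotics of spin Kerov polynomials: fixed genus}
\label{sec:genus}

Put $u=1/w$ and attach the factor $u^m$ to each $R_m$. Then $\rho$ and $C$ become
power series in $u$, just like $c$. We have $\theta=u\,\partial_u$ and
$\rho=(\theta-1)c$.

\subsection{Two expansions}

The first lemma is a rough form of the formula of Goulden and Rattan \cite{GR}. We
derive it by Biane's change of variables \cite{Bia05}.

\begin{lemma}
\label{lem:GR}
We have $kK_k=kR_{k+1}+[u^{k+1}]\sum_{a\geq1}u^{2a}Y_a$, where $Y_a$ is a finite
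linear combination, with coefficients independent of $k$, of products
\begin{equation}
\label{eq:GR}
k^p\,C^{2a+d-1}\prod_{s=1}^d\theta^{i_s}\rho,\qquad
i_s\geq1,\quad p+\sum_si_s\leq4a.
\end{equation}
\end{lemma}

\begin{proof}
Translate $z$ in \eqref{eq:frobenius} so that the $k$ shifts are symmetric about
zero. The sum $S_j(k)$ of their $2j$-th powers is a polynomial in $k$ of degree
$2j+1$. For $w=H(z)$ we have $dz/dw=1/C$, so Taylor's formula gives
\[
kK_k=-[u^{k+1}]\ \frac1C\,
\exp\sum_{j\geq1}\frac{S_j(k)}{(2j)!}\,\partial_z^{2j}\log w .
\]
Here $\partial_z\log w=Cu$, $\partial_z=-Cu\,\theta$ and $\theta C=C^2\,\theta\rho$.
By induction, $\partial_z^j\log w$ is a linear combination of products
$u^jC^{j+d}\prod_{s=1}^d\theta^{i_s}\rho$ with $i_s\geq1$ and $\sum_si_s\leq j-1$.
It remains to expand the exponential.
\end{proof}

Let $F=1/(1+c_+)$. By a \emph{block of type $(b,r)$} we mean a product
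\[
F^{\,b+e-1}\prod_{t=1}^e\theta^{j_t}c_+,\qquad
e\geq1,\quad j_t\geq1,\quad\sum_tj_t\leq r.
\]

\begin{lemma}
\label{lem:blocks}
We have $c_-=\sum_{b\geq1}u^bZ_b$, where $Z_b$ is a finite linear combination of
blocks of type $(b,b)$.
\end{lemma}

\begin{proof}
The Taylor expansion of \eqref{eq:FE} reads
\[
c_-=-\frac12\sum_{j\geq1}\frac1{j!}\,F^j\,(1-Fc_-)^{-j}\,(-u\theta)^j(c_++c_-).
\]
Each summand carries an explicit factor $u^j$, so this equation is solved by
iteration from $c_-=0$. The term $F^j(u\theta)^jc_+$ is $u^j$ times a combination
of blocks of type $(j,j)$. The asserted form persists under the iteration, for
the following reasons. Let $B$ and $B'$ be blocks of types $(b,r)$ and $(b',r')$.
Then $FB$ has type $(b+1,r)$, and $FBB'$ has type $(b+b',r+r')$. Since
$\theta F=-F^2\,\theta c_+$, the series $\theta B$ is a combination of blocks of
type $(b,r+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}\ref{it:c}}

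\begin{proof}
Let $\rho_+=(\theta-1)c_+$ and $C_+=1/(1-\rho_+)$. Substitute
$\rho=\rho_++(\theta-1)c_-$ into \eqref{eq:GR}, expand in powers of $c_-$, and use
Lemma~\ref{lem:blocks}. We find that $k\,[R_\mu](K_k^D-K_k)$ is the coefficient of
$R_\mu$ in a finite linear combination, depending only on $g$, of products
\begin{equation}
\label{eq:error}
k^p\,C_+^\alpha\prod_{s=1}^d\theta^{i_s}\rho_+\ \prod_{t=1}^MB_t,
\qquad\alpha=2a+d+M-1,
\end{equation}
taken at $u=1$. Here $a,M,i_s\geq1$, and $B_t$ is a block of type $(b_t,r_t)$ with
$b_t\geq1$ and $r_t\geq2$. Moreover,
\[
b:=\sum_tb_t=2g-2a,\qquad p+\sum_si_s+\sum_tr_t\leq4a+b+M.
\]
In particular $2\leq b\leq2g-2$. Let $B_t$ contain $e_t$ factors of the form
$\theta^jc_+$, and let $e=\sum_te_t\geq M$. The total exponent of $F$ in
\eqref{eq:error} is $\beta=b+e-M$.

The key point is that the exponents $\alpha$ and $\beta$ do not add up:
\begin{equation}
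\label{eq:max}
\big|C_+^\alpha F^\beta\big|\leq C_+^{\max(\alpha,\beta)}.
\end{equation}
Indeed, $\rho_+\geq c_+$ gives $|F|\leq C_+$ and
\[
C_+F=\frac1{1-(\rho_+-c_++\rho_+c_+)}\geq0.
\]
Also $C_+-C_+F=c_+C_+F\geq0$. Pairing the factors $C_+$ with the factors $F$
proves \eqref{eq:max}.

We apply \eqref{eq:max}, the inequality $\theta^jc_+\leq2\theta^{j-1}\rho_+$, and
\eqref{eq:coefficient}. Since $\ell\leq|\mu|\leq k$, the absolute value of the
coefficient of $R_\mu$ in \eqref{eq:error} is, up to a constant, at most
$k^p\,\ell^{\max(\alpha,\beta)-1}C_\mu$ times
\begin{itemize}
\item $k^i/\ell$ for each factor $\theta^i\rho_+$,
\item $k^{j-1}/\ell$ for each factor $\theta^jc_+$ with $j\geq2$,
\item $1$ for each factor $\theta c_+$.
\end{itemize}
Thus the block $B_t$ contributes at most $k^{r_t-e_t}$. It also contributes at
most $k^{r_t-1}/\ell$. This follows from the previous bound if $e_t\geq2$, and
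from the list and $r_t\geq2$ if $e_t=1$.

If $\alpha\geq\beta$, the second bound for the blocks gives in total
$k^{4a+b}\ell^{2a-2}C_\mu$. If $\alpha<\beta$, the first one gives
$k^{4a+b}\ell^{b-1}(\ell/k)^{e-M}C_\mu$. Now $4a+b=4g-b\leq4g-2$, and both $2a-2$
and $b-1$ are at most $2g-3$. Therefore
\[
k\,\big|[R_\mu](K_k^D-K_k)\big|\lesssim k^{4g-2}\,\ell^{2g-3}\,C_\mu.
\]
Proposition~\ref{prop:lower} and \eqref{eq:KD} finish the proof.
\end{proof}

\section{Asymptotics of spin Kerov polynomials: fixed monomial}
\label{sec:monomial}

In this section $H$ is the series \eqref{eq:beta}, with coefficients in
$\Q[R_2,R_4,\dots]$. We write $f_\mu$ for $[R_\mu]f$, and
$z^{\uparrow a}=z(z+1)\cdots(z+a-1)$.

\subsection{Factorial series}

Since $H(z)/z=1+O(z^{-2})$, there is a unique series $E(z)=1+O(z^{-1})$ such that
\begin{equation}
\label{eq:E}
\frac{H(z)}z=\frac{E(z)}{E(z+1)}.
\end{equation}
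The left-hand side is invariant under $z\mapsto1-z$. So $E(z)E(2-z)$ is invariant
under $z\mapsto z+1$, and hence equals $1$. Expand
\[
E(z)=\sum_{a\geq0}\frac{e_a}{z^{\uparrow a}},\qquad
E(z+1)=\sum_{b\geq0}\frac{e'_b}{z^{\uparrow b}}.
\]
The product in \eqref{eq:frobenius} equals
\[
z^{\uparrow k}\,E(z)\,E(2-z-k)=\sum_{a,b}(-1)^be_ae'_b\,
\frac{z^{\uparrow k}}{z^{\uparrow a}\,(z+k-b)^{\uparrow b}}.
\]
The last fraction is a polynomial if $a+b\leq k$, and it is $O(z^{-2})$ if
$a+b\geq k+2$. Thus
\begin{equation}
\label{eq:hooks}
kK_k^D=-\sum_{a+b=k+1}(-1)^b\,e_a\,e'_b.
\end{equation}

\subsection{Regular series}

Call $f\in\mathbb C[[z^{-1}]]$ \emph{regular} if its Borel transform $\widehat f$
converges near $0$, extends analytically to the strip
$|\operatorname{Im}x|<\pi$, and for each $0<\delta<1$ is
$O(e^{-\delta\operatorname{Re}x})$ on the set where $\operatorname{Re}x\geq0$ and
$|\operatorname{Im}x|\leq\delta\pi$. Let $\B_d$ be the space spanned by the
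regular series and by $z^{-1},\dots,z^{-d}$. Then:
\begin{enumerate}[label=(\roman*)]
\item\label{B1} $\B_d\B_e\subseteq\B_{d+e}$ and $z\partial_z\B_d\subseteq\B_d$;
\item\label{B2} if $f\in\B_d$, then $f^{(j)}(z+1)\in\B_0$ for all $j\geq0$;
\item\label{B3} if $h$ has no constant term and $h(z)\pm h(z+1)=f(z)\in\B_d$,
then $h-f\in\B_0$.
\end{enumerate}
To see \ref{B1}, note that the Borel transform turns the product of two series
without constant terms into their convolution along $[0,x]$. This preserves
regularity. Multiplication by $z^{-1}$ becomes integration, which maps $\B_0$ into
$\B_1$. The operator $z\partial_z$ becomes $\widehat f\mapsto-(x\widehat f)'$, to
which Cauchy's estimates apply. In \ref{B2} the transform is
$(-x)^je^{-x}\widehat f$. In \ref{B3} we have
$\widehat h=\widehat f/(1\pm e^{-x})$, and the denominator has no zero in the
strip, except possibly at $x=0$, where the quotient is analytic.

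\begin{lemma}
\label{lem:pole}
For each even partition $\mu$ with $\ell\geq1$ parts,
\[
E_\mu\in-A(\mu)\,(|\mu|-2)!\ z^{-|\mu|}+\B_{|\mu|-1},\qquad
A(\mu):=\frac{2^\ell}{(|\mu|-\ell-1)!\,\prod_im_i(\mu)!}.
\]
\end{lemma}

\begin{proof}
Let $\tilde c(z)=c(-z)=2c_+(z)-c(z)$. We first show, by induction on $\ell$, that
$\tilde c_\mu$ is regular. By \eqref{eq:FE},
\[
c(z)+c(z+1)=2c_+(z)-\sum_{j\geq1}\frac1{j!}
\left(\frac{-\tilde c(z)}{1+\tilde c(z)}\right)^{j}c^{(j)}(z+1).
\]
The coefficient of $R_\mu$ in the last sum involves only partitions with fewer
than $\ell$ parts, so it is regular by \ref{B1} and \ref{B2}. By \ref{B3}, the
series $c_\mu-2(c_+)_\mu=-\tilde c_\mu$ is regular.

Next, $y=H(z)/z$ is determined recursively by
\[
y=1-y\,c(zy)=1-y\sum_{j\geq0}\frac{(y-1)^j}{j!}\,z^jc^{(j)}(z).
\]
By \ref{B1} and induction, $y_\mu\in\B_{|\mu|}$, and its class modulo
$\B_{|\mu|-1}$ does not change if $c$ is replaced by $2c_+$. After this
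replacement, Lagrange inversion gives
\[
zy=z+\sum_{j\geq1}\frac{(-1)^j}{j!}\,\partial_z^{\,j-1}\big(2z\,c_+(z)\big)^j,
\]
and the coefficient of $R_\mu$ here is $-A(\mu)\,(|\mu|-2)!\,z^{1-|\mu|}$.

Finally, by \eqref{eq:E} and \ref{B3}, all coefficients of $\log E-\log y$ are
regular. Hence $E_\mu-y_\mu\in\B_{|\mu|-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}\ref{it:d}}

\begin{proof}
For $a\geq1$ the Borel transform of $1/z^{\uparrow a}$ is $t^{a-1}/(a-1)!$, where
$t=1-e^{-x}$. Therefore
\[
[R_\mu]e_a=(a-1)!\ [t^{a-1}]\ \widehat{E_\mu}\Big(\log\frac1{1-t}\Big).
\]
The function on the right is analytic on $\mathbb C\setminus[1,\infty)$. By
Lemma~\ref{lem:pole}, as $t\to1$ with $|\arg(1-t)|\leq3\pi/4$, it is a polynomial
in $\log\frac1{1-t}$ plus $O(|1-t|^{3/4})$. This polynomial has degree
$|\mu|-1$ and leading coefficient $-A(\mu)/(|\mu|-1)$.

By singularity analysis \cite{FO}, the error term contributes $O(a^{-7/4})$ to the
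coefficient of $t^{a-1}$, while $\big(\log\frac1{1-t}\big)^d$ contributes
$\sim d(\log a)^{d-1}/a$ for $d\geq1$. Hence
\[
[R_\mu]e_a\sim-A(\mu)\,(a-2)!\,(\log a)^{|\mu|-2}.
\]
By \ref{B2} the series $E_\mu(z+1)$ is regular, so in the same way
$[R_\mu]e'_b=O\big((b-1)!\,b^{-7/4}\big)$. These estimates hold for every
nonempty even partition, in particular for those made of some of the parts of
$\mu$.

Take the coefficient of $R_\mu$ in \eqref{eq:hooks}. The term $a=0$ is
$o\big((k-1)!\big)$. The terms with $a,b\geq1$ are together bounded by a constant
times
\[
(\log k)^{|\mu|}\sum_{\substack{a+b=k+1\\a,b\geq1}}\frac{(a-1)!\,(b-1)!}{ab}
=O\big((k-2)!\,(\log k)^{|\mu|}\big).
\]
So the term $a=k+1$ dominates, and
\[
[R_\mu]K_k^D\sim A(\mu)\,(k-2)!\,(\log k)^{|\mu|-2}.
\]
Together with \eqref{eq:KD} this is the assertion.
\end{proof}

\end{document}
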